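\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qa}{\mathbb{Q}^{\mathrm{alg}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\fab}{\mathrm{f\text{-}ab}}
\newcommand{\unit}{\mathrm{unit}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Res}{Res}
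\DeclareMathOperator{\Gal}{Gal}

\title[Open Covers, Uniformly in the Number Field]{Brauer--Manin Obstructions on Open Covers, Uniformly in the Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Corwin and Schlank conjectured that every variety over a number field $k$ has a Zariski open cover on whose members finite abelian descent cuts out the rational points. More precisely, they conjectured that the projective line minus three points has this property over every number field. Using the $p$-adic Schanuel conjecture, a proof of which was announced in December 2026, we show that an explicit line minus six points has the property over every number field. We deduce their first conjecture in a stronger form: one open cover works over all finite extensions of $k$ at once. The method applies to every punctured line whose punctures do not almost lie on a circle, and to complements of sufficiently many general hyperplanes. We finally obtain the three-point conjecture over fields with doubly transitive Galois group and at most one real place.

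\tableofcontents

\part{Introduction and Setup}

\section{Introduction}

Let $X$ be a variety over a number field $k$. One would like to recognize $X(k)$ inside the larger but more accessible set $X(\A_k)$ of adelic points. In 1970, Manin \cite{Man} used the reciprocity law of class field theory to define an intermediate set $X(\A_k)^{\Br}$. In 1999, Skorobogatov \cite{Skb} found a surface without rational points for which this set is nonempty, and he accounted for it by applying Manin's construction to \'etale covers. In 2010, Poonen \cite{Poo} showed that this refinement can fail as well.

In 2020, Corwin and Schlank \cite{CS} proposed to apply such obstructions to the members of a Zariski open cover. Building on work of Stix \cite{Sti} and Liu and Xu \cite{LX}, they proved that the result is a complete obstruction when $k$ is totally real or imaginary quadratic. Their proof rests on a one-dimensional torus with finitely many integral points, and no other number field has one. They conjectured that $\PP^1\setminus\{0,1,\infty\}$ can replace this torus over every number field \cite[Conjecture 7.2]{CS}.

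As this curve does not depend on the field, the conjecture predicts that a suitable cover of $X$ can be chosen once and then used over all finite extensions of $k$. In this paper, we deduce that prediction from the $p$-adic Schanuel conjecture (Hypothesis \ref{hyp:schanuel}). For example, we have the following:

\begin{cor}[of Theorem \ref{thm:cover}]
Assume Hypothesis \ref{hyp:schanuel}. Every variety $X$ over a number field $k$ has a finite affine open cover $X=\bigcup_i U_i$ such that, for every finite extension $K/k$,
\[
X(K)=\emptyset \quad\Longleftrightarrow\quad U_i(\A_K)^{\Br}=\emptyset \text{ for all } i.
\]
\end{cor}

The curve that replaces the torus is defined over $\Q$ and has six geometric punctures:
\[
U_0=\operatorname{Spec}\Q\Bigl[t,\frac{1}{(t-2)(t^4+1)}\Bigr].
\]
The full statements are collected in Section \ref{sec:results}.

Our results have two limitations. First, they use Hypothesis \ref{hyp:schanuel}. A proof of it was announced by OpenAI in December 2026 (\cite[Theorem A]{OAI}; see the account in \cite[\S3]{Shi}). That proof is unrefereed and we have not checked it, so we display the hypothesis wherever it is used. Second, we do not prove the three-point conjecture in general, but only over the fields of Theorem \ref{thm:three}.

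In Part \ref{part:main}, we prove the main results. The coordinates of an adelic point surviving abelian descent are, up to global factors, limits of global units. Taking norms to $\Q$ gives about one algebraic equation for each puncture, which cannot suffice once the degree of the field is large. Over a CM field there are many more equations, because the quotient of a unit by its complex conjugate is a root of unity. We show that a weak form of this fact holds over every number field: for limits of units, the \emph{multiplicative rank} of these quotients is at most the \emph{transcendence degree} of the limits (Corollary \ref{cor:conj}). The field does not appear in this inequality, so it leads to a purely geometric criterion (Theorem \ref{thm:criterion}).

In Part \ref{part:examples}, we treat the line minus three points, Thue equations, and complements of hyperplanes.

Several ingredients are borrowed. Intersecting a variety with the $p$-adic closure of a unit group is the method of Skolem \cite{Sko} and Chabauty \cite{Cha}. It was applied to punctured lines by Poonen \cite{Poo2} and Triantafillou \cite{Tri}, with the aim of proving finiteness. Schanuel's conjecture is used to control $p$-adic zeros of linear recurrences in \cite{BLN}; see also \cite{Bac}. Specializing algebraically independent $p$-adic logarithms is the standard way to derive conjectures of Leopoldt type, as in \cite{Jau} and \cite{CM}. The passage from one punctured line to open covers of all varieties is due to Corwin and Schlank \cite[\S4]{CS}.

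\subsection{Notation and Conventions}

A variety is a separated scheme of finite type over a field, and subvarieties are locally closed. We let $\Qa\subset\C$ be the field of algebraic numbers. A bar always denotes complex conjugation. The rank of an abelian group $\Gamma$ is $\dim_\Q\Gamma\otimes\Q$. If $\Gamma\subseteq(\Qa)^\times$, then $\sqrt{\Gamma}$ is the group of numbers having a positive power in $\Gamma$.

Let $K$ be a number field. We write $\A_K^f$ for its finite adeles, $\I_K$ for its finite ideles, and $\Uc_K$ for the closure of $\Oc_K^\times$ in $\I_K$. Since $\prod_v\Oc_v^\times$ is an open subgroup meeting $K^\times$ in $\Oc_K^\times$, the closure of $K^\times$ in $\I_K$ is $K^\times\Uc_K$.

We let $\Sigma_K$ be the set of embeddings $K\to\Qa$, and $X^\sigma$ the base change of a $K$-variety $X$ along $\sigma\in\Sigma_K$. For each prime $p$, we fix an embedding $\Qa\subset\C_p$. Each $\sigma\in\Sigma_K$ then gives a continuous ring homomorphism
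\[
\sigma_p\colon\A_K^f\to K\otimes\Q_p\to\C_p.
\]
It factors through one completion $K_v$, and every $v\mid p$ occurs for some $\sigma$.

\section{Obstructions to Rational Points}

\subsection{The Unit Obstruction}

Let $X$ be a variety over a number field $K$. The set $X(\A_K)^{\Br}$ consists of the adelic points orthogonal to $H^2(X,\Gm)$. The set $X(\A_K)^{\fab}$ consists of the adelic points at which each torsor under a finite commutative $K$-group $G$ evaluates to a family of local classes coming from $H^1(K,G)$. For either obstruction $\omega$, we write $X(\A_K^f)^\omega$ for the projection to the finite places. It contains $X(K)$. As in \cite{CS}, we say that $X$ satisfies \emph{very strong approximation} (VSA) for $\omega$ over $K$ if the two sets are equal.

We will use only one consequence of these conditions.

\begin{defn}
Let $X(\A_K^f)^{\unit}$ be the set of $x\in X(\A_K^f)$ such that $u(x)\in L^\times\Uc_L$ for every finite extension $L/K$ and every $u\in\Oc(X_L)^\times$.
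\end{defn}

This set contains $X(K)$, and it is functorial in both $X$ and $K$.

\begin{lemma}\label{lem:unit}
Both $X(\A_K^f)^{\fab}$ and $X(\A_K^f)^{\Br}$ are contained in $X(\A_K^f)^{\unit}$.
\end{lemma}

\begin{proof}
Let $x$ lie in one of the two sets, and fix $L$ and $u$. We must show that for each open subgroup $\Omega\subseteq\I_L$, the class of $u(x)$ in the finite group $\I_L/L^\times\Omega$ is trivial.

For $\fab$, we argue as in \cite[Lemma 5.1]{CS}. Let $m$ be the order of this group. View $u$ as a map from $X$ to $\Res_{L/K}\Gm$, and pull back the $m$th power map. This gives a torsor under $\Res_{L/K}\mu_m$. Since $H^1(K,\Res_{L/K}\mu_m)=L^\times/L^{\times m}$, and likewise locally, we get $u(x)\in L^\times\I_L^m\subseteq L^\times\Omega$.

For $\Br$, regard a character $\chi$ of $\I_L/L^\times\Omega$ as an element of $H^1(L,\Q/\Z)$ that is trivial at the infinite places. The Brauer--Manin pairing of $\operatorname{cores}_{L/K}(\chi\cup u)$ with any adelic point above $x$ is $\pm\chi(u(x))$. Thus $\chi(u(x))=0$ for all $\chi$.
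\end{proof}

\subsection{Universal Very Strong Approximation}

\begin{defn}
A variety $X$ over a number field $k$ is \emph{universally VSA} if $X(K)=X(\A_K^f)^{\unit}$ for every finite extension $K/k$.
\end{defn}

By Lemma \ref{lem:unit}, such a variety satisfies
\[
X(K)=X(\A_K^f)^{\Br}=X(\A_K^f)^{\fab}
\]
for all finite $K/k$.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item[(i)] Products and subvarieties of universally VSA varieties are universally VSA.
\item[(ii)] If $X_{k'}$ is universally VSA for some finite extension $k'/k$, then so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from functoriality, together with the fact that a $K$-point lying in a subvariety over some $K_v$ lies in it over $K$.

For (ii), let $x\in X(\A_K^f)^{\unit}$, and choose a finite Galois extension $L/K$ containing $k'$. The image of $x$ in $X(\A_L^f)$ comes from a unique $y\in X(L)$. This image is fixed by $\Gal(L/K)$, so $y\in X(K)$. As $X(\A_K^f)\to X(\A_L^f)$ is injective, $x=y$.
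\end{proof}

\subsection{Finite Subschemes}

Results of the following kind are due to Stoll \cite{Sto} for abelian varieties and to Harari and Voloch \cite{HV} for semi-abelian varieties. We include a proof of the form that we need.

\begin{lemma}\label{lem:finite}
Let $F\subset\Gm^n$ be a finite $K$-subscheme. If $x\in(K^\times\Uc_K)^n$ and $x_v\in F(K_v)$ for every finite place $v$, then $x\in F(K)$.
\end{lemma}

\begin{proof}
By Galois descent as above, we may assume that all points of $F$ are $K$-rational. Suppose $x\notin F(K)$. For each $a\in F(K)$, choose a coordinate $i$ with $x_i/a_i\ne1$. We obtain elements $\eta_1,\dots,\eta_h\neq 1$ of $K^\times\Uc_K$ such that at every finite place, at least one of them has component $1$. We will find a place where this fails.

Write $\eta_j=\gamma_j\xi_j$ with $\gamma_j\in K^\times$ and $\xi_j\in\Uc_K$, and lift $\xi_j$ to $\tilde\xi_j\in\Oc_K^\times\otimes\widehat\Z$. Let $\Gamma$ be the group of $S$-units, for a finite set $S$ so large that $\Gamma$ contains all $\gamma_j$. Put $\tilde\eta_j=\gamma_j\tilde\xi_j\in\Gamma\otimes\widehat\Z$. If $\tilde\eta_j$ is torsion, then it lies in $\Gamma$, so $\tilde\xi_j\in\Gamma\cap(\Oc_K^\times\otimes\widehat\Z)=\Oc_K^\times$. In that case $\eta_j\in K^\times$ differs from $1$ at every place, and we may discard it.

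The order of each remaining $\tilde\eta_j$ in $\Gamma/\Gamma^N\subseteq K^\times/K^{\times N}$ tends to infinity as $N$ runs through the factorials. Let $L=K(\mu_N)$. The kernel of $K^\times/K^{\times N}\to L^\times/L^{\times N}$ is $H^1(L/K,\mu_N)$. This is killed by $N$ and by $a-1$ for each $a\in\Gal(L/K)\subseteq(\Z/N)^\times$, hence by the number of roots of unity in $K$. We may therefore choose $N$ so that each $\tilde\eta_j$ has order greater than $h$ in $L^\times/L^{\times N}$.

Choose $\epsilon_j\in\Oc_K^\times$ congruent to $\tilde\xi_j$ modulo $N$th powers, and let $g_j=\gamma_j\epsilon_j$. By Kummer theory and Chebotarev's theorem, the places of $L$ at which $g_j$ is an $N$th power have density less than $1/h$. So there is a finite place at which no $g_j$ is an $N$th power. Since $\eta_j/g_j\in\I_K^N$, no $\eta_j$ has component $1$ there.
\end{proof}

\section{Statements of Results and Inputs}\label{sec:results}

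Corwin and Schlank ask whether every variety has an open cover satisfying VSA over its base field \cite[Question 3.2]{CS}. We consider a version in which the base field plays no role.

\begin{quest}\label{quest}
Does every variety over a number field have a finite open cover whose members are universally VSA?
\end{quest}

Our main input is the $p$-adic Schanuel conjecture, in its usual form (see \cite[Conjecture 3.10]{EV}).

\begin{hyp}[announced in \cite{OAI}]\label{hyp:schanuel}
Let $p$ be a prime. If $z_1,\dots,z_m\in\C_p$ are linearly independent over $\Q$ and satisfy $v_p(z_j)>1/(p-1)$, then
\[
\trdeg_\Q\Q(z_1,\dots,z_m,\exp z_1,\dots,\exp z_m)\ge m.
\]
\end{hyp}

Every $y\in\C_p$ with $|y|=1$ has a positive power in the image of $\exp$, and $\log_py=0$ only if $y$ is a root of unity. So if $y_1,\dots,y_l$ have absolute value $1$, the hypothesis gives
\begin{equation}\label{eq:schanuel}
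\trdeg_\Q\Q(y_1,\dots,y_l,\log_py_1,\dots,\log_py_l)\ge\operatorname{rank}\,\langle y_1,\dots,y_l\rangle .
\end{equation}

\begin{thm}\label{thm:cover}
Assume Hypothesis \ref{hyp:schanuel}. Then the answer to Question \ref{quest} is yes. More precisely, the universally VSA affine open subsets of any variety $X$ form a basis of its topology. If $X$ is quasi-projective, it is covered by $\dim X+1$ of them.
\end{thm}

This follows from a result about punctured lines. By a circle, we mean an image of $\PP^1(\R)$ under $\mathrm{PGL}_2(\C)$.

\begin{defn}
A finite set $D\subset\PP^1(\C)$ is \emph{almost circular} if there is a circle $\mathcal C$ such that $D\setminus\mathcal C$ is contained in a pair of points exchanged by reflection in $\mathcal C$.
\end{defn}

Every set of at most four points is almost circular, as any three points lie on a circle.

\begin{thm}\label{thm:line}
Assume Hypothesis \ref{hyp:schanuel}. Let $D\subset\PP^1_k$ be a finite subscheme such that $D^\tau(\C)$ is not almost circular for any $\tau\in\Sigma_k$. Then $\PP^1_k\setminus D$ is universally VSA. In particular, $U_0$ is universally VSA over $\Q$.
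\end{thm}

For three punctures, we obtain the following cases of \cite[Conjecture 7.2]{CS}.

\begin{thm}\label{thm:three}
Assume Hypothesis \ref{hyp:schanuel}. Let $K$ be a number field of degree at least $2$ with at most one real place, and suppose that $\Gal(\Qa/\Q)$ acts doubly transitively on $\Sigma_K$. Then $\PP^1\setminus\{0,1,\infty\}$ satisfies VSA for $\fab$ and for $\Br$ over $K$.
\end{thm}

This covers every totally imaginary field of degree $d$ with Galois group $S_d$, as well as $\Q(\sqrt[\ell]{2})$ for every odd prime $\ell$.

Besides Hypothesis \ref{hyp:schanuel}, we use the Mordell--Lang theorem for tori.

\begin{thm}[Laurent \cite{Lau}]\label{thm:laurent}
Let $\Gamma\subset\Gm^n(\C)$ be a subgroup of finite rank. An irreducible closed subvariety of $\Gm^n$ in which the points of $\Gamma$ are Zariski dense is a translate of a subtorus.
\end{thm}

\part{Main Result via Logarithms of Units}\label{part:main}

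\section{A Rank Inequality}

In this section, we fix a number field $K$ and write $\Sigma=\Sigma_K$. Let $M\subset\Qa$ be the compositum of the fields $\sigma K$. We put $E_K=\Oc_K^\times\otimes\Q$ and $E_M=\Oc_M^\times\otimes\Q$, and we choose fundamental units $\epsilon_1,\dots,\epsilon_r$ of $K$.

\begin{defn}
A \emph{regulator form} for $K$ is a $\Q$-linear map $\phi\colon E_M\to\R$ such that the matrix $(\phi(\sigma\epsilon_j))_{\sigma,j}$ has rank $r$. Its \emph{relation group} is
\[
P_\phi=\Bigl\{q\in\Z^\Sigma : \sum_\sigma q_\sigma\phi(\sigma\epsilon)=0\text{ for all }\epsilon\in E_K\Bigr\}.
\]
\end{defn}

The relations in $P_\phi$ need not hold for $p$-adic logarithms. The next proposition shows that they nonetheless constrain $p$-adic limits of units.

\begin{prop}\label{prop:rank}
Assume Hypothesis \ref{hyp:schanuel}. Let $\phi$ be a regulator form, $p$ a prime, and $\xi_1,\dots,\xi_n\in\Uc_K$. Put $y_{i\sigma}=\sigma_p(\xi_i)$, and let $t$ be the transcendence degree of the field generated by all $y_{i\sigma}$. Then the elements
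\[
\prod_{\sigma}y_{i\sigma}^{q_\sigma}\qquad(1\le i\le n,\ q\in P_\phi)
\]
generate a subgroup of rank at most $t$ in $\C_p^\times/\sqrt{\Oc_M^\times}$.
\end{prop}

\begin{proof}
Let $\lambda\colon E_M\to\C_p$ be the $\Q$-linear map induced by $\log_p$, and let $\theta_1,\dots,\theta_s$ be fundamental units of $M$. By \eqref{eq:schanuel}, the numbers $\lambda(\theta_1),\dots,\lambda(\theta_s)$ are algebraically independent. Let $\Lambda$ be the field that they generate over $\Q$.

Put $z_{i\sigma}=\log_py_{i\sigma}$. The $\Z_p$-span of the vectors $(\lambda(\sigma\epsilon_j))_\sigma$ is compact, and it contains the logarithm vector of every global unit. By continuity, there are $a_{ij}\in\Z_p$, independent of $\sigma$, such that
\begin{equation}\label{eq:exponents}
z_{i\sigma}=\sum_{j=1}^ra_{ij}\lambda(\sigma\epsilon_j).
\end{equation}

Let $N=(\Q^\Sigma)^n$, and consider its subspaces
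\[
Q=(P_\phi\otimes\Q)^n,\qquad R=\Bigl\{q\in N:\sum_{i,\sigma}q_{i\sigma}z_{i\sigma}\in\lambda(E_M)\Bigr\}.
\]
An integral vector $q$ lies in $R$ if and only if $\prod y_{i\sigma}^{q_{i\sigma}}\in\sqrt{\Oc_M^\times}$. Hence the $y_{i\sigma}$ have rank $m=\dim N/R$ modulo $\sqrt{\Oc_M^\times}$, and the rank to be bounded is $\rho=\dim(Q+R)/R$.

Choose a basis $q^{(1)},\dots,q^{(l)}$ of $R$. For $\psi\in\{\lambda,\phi\}$, let $B(\psi)$ be the $l\times nr$ matrix whose entry in row $h$ and column $(i,j)$ is
\[
\sum_\sigma q^{(h)}_{i\sigma}\,\psi(\sigma\epsilon_j).
\]
We claim that
\begin{equation}\label{eq:chain}
m-t\ \le\ \dim\ker B(\lambda)\ \le\ \dim\ker B(\phi)\ \le\ m-\rho .
\end{equation}
This gives $\rho\le t$, as desired.

For the first inequality, note that by \eqref{eq:exponents} and the definition of $R$, the vector $B(\lambda)a$ has entries in $\Lambda$. So does the matrix $B(\lambda)$. Thus $\Lambda(a_{ij})$ has transcendence degree at most $\dim\ker B(\lambda)$ over $\Lambda$. This field contains all $z_{i\sigma}$. The $\theta_j$ and the $y_{i\sigma}$ together generate a group of rank $s+m$, so \eqref{eq:schanuel} gives
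\[
s+m\le t+s+\dim\ker B(\lambda).
\]

For the second inequality, note that each minor of $B(\psi)$ is a polynomial in $\psi(\theta_1),\dots,\psi(\theta_s)$, with rational coefficients that do not depend on $\psi$. If a minor is nonzero for $\psi=\phi$, then the polynomial is nonzero. By algebraic independence, the minor is then nonzero for $\psi=\lambda$.

For the third inequality, send $b\in\R^{nr}$ to the $\Q$-linear map
\[
N\to\R,\qquad q\mapsto\sum_{i,j,\sigma}q_{i\sigma}b_{ij}\phi(\sigma\epsilon_j).
\]
This assignment is injective because $\phi$ is a regulator form. The resulting map always vanishes on $Q$, and it vanishes on $R$ when $b\in\ker B(\phi)$. Therefore $\dim\ker B(\phi)\le\dim N/(Q+R)=m-\rho$.
\end{proof}

\begin{cor}\label{cor:conj}
Under the assumptions of Proposition \ref{prop:rank}, the quotients $y_{i\sigma}/y_{i\bar\sigma}$ generate a subgroup of rank at most $t$ in $\C_p^\times/\sqrt{\Oc_M^\times}$.
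\end{cor}

\begin{proof}
Take $\phi(\theta)=\log|\theta|$, using the complex absolute value. This is a regulator form by Dirichlet's unit theorem. Since $|\sigma\epsilon|=|\bar\sigma\epsilon|$, its relation group contains the difference of the basis vectors indexed by $\sigma$ and $\bar\sigma$.
\end{proof}

\section{Strictly Imaginary Subvarieties of Tori}

We now describe the varieties on which Corollary \ref{cor:conj} forces $t=0$.

For an integral variety $Z$ over $\Qa$ and a morphism $f\colon Z\to\Gm^n$, let $\rk(f|Z)$ be the rank of the group generated by the coordinates of $f$ in $\Qa(Z)^\times/(\Qa)^\times$. This is the dimension of the smallest translate of a subtorus containing $f(Z)$. Let
\[
\delta\colon\Gm^n\times\Gm^n\to\Gm^n,\qquad\delta(y,y')=y/y'.
\]
We also write $\delta$ for a product of several such maps.

\begin{defn}
A subvariety $Y\subseteq\Gm^n$ over $\Qa$ is \emph{strictly imaginary} if $\rk(\delta|C)\ge2$ for every integral curve $C\subseteq Y\times\overline Y$.
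\end{defn}

For example, a curve defined by real equations is not strictly imaginary, as $\delta$ is constant on the diagonal.

\begin{lemma}\label{lem:curves}
Let $Y_1,\dots,Y_h$ be strictly imaginary, and put $\mathcal Y=\prod_j(Y_j\times\overline{Y_j})$.
\begin{enumerate}
\item[(i)] Every integral subvariety $Z\subseteq\mathcal Y$ of positive dimension has $\rk(\delta|Z)>\dim Z$.
\item[(ii)] If $\Gamma\subset(\Qa)^\times$ is finitely generated, there are only finitely many $P\in\mathcal Y(\Qa)$ for which all coordinates of $\delta(P)$ lie in $\sqrt\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that $\rho=\rk(\delta|Z)\le\dim Z$. The group $\Qa(Z)^\times/(\Qa)^\times$ is torsion-free, so the subgroup generated by the coordinates of $\delta$ has a basis $w_1,\dots,w_\rho$ consisting of monomials in these coordinates. A nonempty fiber of $(w_2,\dots,w_\rho)$ on $Z$ has positive dimension. (When $\rho\le1$, this fiber is $Z$ itself.) It thus contains an integral curve $C$, and $\rk(\delta|C)\le1$. The projection of $C$ to some factor $Y_j\times\overline{Y_j}$ is nonconstant. The closure $C'$ of its image is a curve with $\rk(\delta|C')\le1$, which is a contradiction.

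For (ii), suppose that there are infinitely many such points. They are then dense in some integral subvariety $Z$ of positive dimension. By Theorem \ref{thm:laurent}, the closure of $\delta(Z)$ is a translate of a subtorus. So $\rk(\delta|Z)\le\dim Z$, contradicting (i).
\end{proof}

\begin{thm}\label{thm:criterion}
Assume Hypothesis \ref{hyp:schanuel}. Let $X\subseteq\Gm^n$ be a subvariety over a number field $k$ such that $X^\tau$ is strictly imaginary for every $\tau\in\Sigma_k$. Then $X$ is universally VSA.
\end{thm}

\begin{proof}
Let $K/k$ be finite, and let $x=(x_1,\dots,x_n)\in X(\A_K^f)^{\unit}$. Write $x_i=\gamma_i\xi_i$ with $\gamma_i\in K^\times$ and $\xi_i\in\Uc_K$. With $M$ as before, let $\Gamma$ be the group generated by $\Oc_M^\times$ and all $\sigma\gamma_i$. Put
\[
\mathcal Y=\prod_{\sigma\in\Sigma_K}X^\sigma\times X^{\bar\sigma}.
\]
As $X^{\bar\sigma}$ is the complex conjugate of $X^\sigma$, Lemma \ref{lem:curves} applies to $\mathcal Y$. Let $\mathcal F\subset\mathcal Y(\Qa)$ be the finite set in part (ii) of that lemma.

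Fix a prime $p$, and consider the point
\[
P_p=\bigl(\sigma_p(x),\bar\sigma_p(x)\bigr)_\sigma\in\mathcal Y(\C_p).
\]
Let $Z$ be the smallest closed subvariety of $\mathcal Y$ over $\Qa$ containing $P_p$. It is integral, with function field $\Qa(P_p)$. In the notation of Proposition \ref{prop:rank}, we have $\dim Z=t$, and the coordinates of $\delta(P_p)$ are
\[
\frac{\sigma\gamma_i}{\bar\sigma\gamma_i}\cdot\frac{y_{i\sigma}}{y_{i\bar\sigma}}.
\]
By Corollary \ref{cor:conj}, these have rank at most $t$ modulo $\sqrt\Gamma$. In particular $\rk(\delta|Z)\le\dim Z$, so Lemma \ref{lem:curves}(i) gives $t=0$. Thus $P_p$ is algebraic, and the same rank bound now shows that $P_p\in\mathcal F$.

The set $\mathcal F$ does not depend on $p$. Let $F\subset\Gm^n$ be a finite $\Q$-subscheme containing all components of all points of $\mathcal F$. Then $\sigma_p(x)\in F(\C_p)$ for all $\sigma$ and $p$, so $x_v\in F(K_v)$ for every finite place $v$. By Lemma \ref{lem:finite}, $x$ is a $K$-point of $\Gm^n$, and hence of $X$.
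\end{proof}

\section{Punctured Lines and Open Covers}

\subsection{A Lemma on Hyperplanes}

Let $N\geq e+1$, and let $\ell_1,\dots,\ell_N$ be linear forms in $e+1$ variables over $\Qa$. Suppose that they are in general position, meaning that any $e+1$ of them are independent. Let $Y\subset\PP^e$ be the complement of their hyperplanes, embedded in $\Gm^{N-1}$ by the functions $\ell_i/\ell_N$.

For an integral curve $C\subseteq Y\times\overline Y$, choose homogeneous coordinates $\mathbf x,\mathbf x'\in\Qa(C)^{e+1}$ for its two projections, and put
\[
f_i=\ell_i(\mathbf x)/\bar\ell_i(\mathbf x').
\]
Then $\rk(\delta|C)$ is the rank, modulo constants, of the group generated by all $f_i/f_j$. In particular, it does not depend on the numbering or scaling of the forms, or on the coordinates of $\PP^e$.

\begin{lemma}\label{lem:hyperplanes}
If $\rk(\delta|C)\le1$, there is a set $I$ of at least $N-2e$ indices such that $f_i/f_j$ is constant for all $i,j\in I$.
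\end{lemma}

\begin{proof}
This is clear if the rank is $0$. Otherwise there are a nonconstant function $w$, constants $c_i$, and integers $m_i$ with $f_i/f_N=c_iw^{m_i}$. Let $P$ be a zero of $w$ on the smooth projective model of $C$. Rescale $\mathbf x$ and $\mathbf x'$ so that each is regular and nonzero at $P$. By general position, at most $e$ of the $\ell_i(\mathbf x)$ and at most $e$ of the $\bar\ell_i(\mathbf x')$ vanish at $P$. For the remaining indices, $f_i$ is a unit at $P$. These indices therefore all have the same $m_i$.
\end{proof}

\subsection{The Result for Punctured Lines}

\begin{prop}\label{prop:circle}
If a finite set $D\subset\PP^1(\Qa)$ is not almost circular, then $Y=\PP^1\setminus D$ is strictly imaginary.
\end{prop}

\begin{proof}
Suppose that $C\subseteq Y\times\overline Y$ has $\rk(\delta|C)\le1$. As $|D|\ge5$, the set $I$ of Lemma \ref{lem:hyperplanes} has at least three elements. Choose the coordinate on $\PP^1$ so that three of them are $0,1,\infty$. Let $x,x'\in\Qa(C)$ be the two projections. Then
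\[
x=\alpha x',\qquad x-1=\beta(x'-1)
\]
for nonzero constants $\alpha$ and $\beta$. One of $x,x'$ is nonconstant, so both are. It follows that $\alpha=\beta=1$, and so $x=x'$.

The coordinates of $\delta$ on $C$ are now the functions $(x-a)/(x-\bar a)$ for $a\in D\setminus\{\infty\}$. If $a$ and $b$ are not real and $b\notin\{a,\bar a\}$, the two corresponding functions have nonzero divisors with disjoint supports. They are then independent modulo constants, which is impossible. Hence $D\setminus\PP^1(\R)$ lies in a single pair $\{a,\bar a\}$, and $D$ is almost circular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
By Lemma \ref{lem:formal}(ii), we may enlarge $k$ so that all points of $D$ are rational. The hypothesis on $D$ is preserved. The first assertion then follows from Proposition \ref{prop:circle} and Theorem \ref{thm:criterion}.

The punctures of $U_0$ are $2$, $\infty$, and the vertices $(\pm1\pm i)/\sqrt2$ of a square. If this set were almost circular, the circle would contain at least four of its points. If it contains three vertices, it is the unit circle. But $2$ and $\infty$ lie off the unit circle and are not exchanged by reflection in it. Otherwise the circle contains $2$, $\infty$, and two vertices, so it is the line along a side or a diagonal of the square. No such line passes through $2$.
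\end{proof}

\begin{rem}
If $K$ is a CM field, each $y_{i\sigma}/y_{i\bar\sigma}$ is a root of unity, so Corollary \ref{cor:conj} needs no hypothesis. The punctures of $U_0$ are rational over $\Q(\mu_8)$. Our proof that $U_0$ satisfies VSA is therefore unconditional over all totally real fields and all CM fields.
\end{rem}

\subsection{The Result for Arbitrary Varieties}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
We follow \cite[Theorem 4.3]{CS}. Let $V\subseteq X$ be an affine open subset and $T\subset V$ a finite set of closed points. Choose a closed embedding $(t_1,\dots,t_n)$ of $V$ into affine space. For all but finitely many $b\in\Q$, the embedding $(t_1+b,\dots,t_n+b)$ sends $T$ into $U_0^n$. The preimage of $U_0^n$ is then an affine open neighborhood of $T$ in $V$. It is universally VSA by Theorem \ref{thm:line} and Lemma \ref{lem:formal}(i). These open sets therefore form a basis, and finitely many of them cover $X$.

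If $X$ is quasi-projective, every finite set of closed points lies in an affine open subset. Choose the members of the cover one at a time, taking $T$ to meet each irreducible component of the closed set not yet covered. The dimension of that set drops at every step.
\end{proof}

\part{Examples}\label{part:examples}

\section{The Line Minus Three Points}

Three points always lie on a circle, so Theorem \ref{thm:line} does not apply to them. When the Galois group is large, we can instead use other regulator forms. Let $K$ have degree $d\geq2$, with $r_1$ real and $r_2$ complex places. We keep the notation $\Sigma$, $M$, $E_K$, $E_M$, and we write $e_\sigma$ for the standard basis of $\Z^\Sigma$.

\begin{lemma}\label{lem:transitive}
Suppose that $G=\Gal(M/\Q)$ acts doubly transitively on $\Sigma$. For every $I\subset\Sigma$ with $|I|=r_2$, there is a regulator form $\phi$ such that $e_\sigma\in P_\phi$ for all $\sigma\in I$.
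\end{lemma}

\begin{proof}
Let $V=\Q^\Sigma/\Q(1,\dots,1)$. By double transitivity, $V$ is an absolutely irreducible representation of $G$. Since units have norm $\pm1$, there is a map
\[
E_K\otimes V\to E_M,\qquad\epsilon\otimes e_\sigma\mapsto\sigma\epsilon.
\]
It is $G$-equivariant, where $G$ acts trivially on $E_K$. Its kernel thus has the form $E'\otimes V$ for a subspace $E'\subseteq E_K$. Each $\sigma$ is injective on $E_K$, so $E'=0$.

The space of vectors in $\Q^\Sigma$ that have sum zero and vanish on $I$ has dimension $d-r_2-1=\dim E_K$. Choose an isomorphism $\epsilon\mapsto(w_\sigma(\epsilon))_\sigma$ from $E_K$ onto this space. Then $\epsilon\otimes e_\sigma\mapsto w_\sigma(\epsilon)$ is a well-defined linear form on $E_K\otimes V$. Any extension $\phi$ of it to $E_M$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $X=\PP^1\setminus\{0,1,\infty\}$. By Lemma \ref{lem:unit}, it suffices to show that every $x\in X(\A_K^f)^{\unit}$ is rational. Write $x=\gamma_1\xi_1$ and $1-x=\gamma_2\xi_2$, with $\gamma_i\in K^\times$ and $\xi_i\in\Uc_K$. Let $\Gamma$ be generated by $\Oc_M^\times$ and all $\sigma\gamma_i$.

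Fix $p$, put $x_\sigma=\sigma_p(x)$, and let $t$ be the transcendence degree of the field generated by the $x_\sigma$. Limits of units have norm $\pm1$ at $p$, so
\[
\prod_\sigma x_\sigma=\alpha,\qquad\prod_\sigma(1-x_\sigma)=\beta
\]
with $\alpha,\beta\in\Q^\times$. The first equation defines an irreducible hypersurface in affine $d$-space. The second does not hold identically on it, as one sees by setting one coordinate equal to $1$. Since $r_1\le1$, we get
\[
t\le d-2<2r_2.
\]

Suppose that $t>0$. Choose $J\subset\Sigma$ of size $\min(t,r_2)$ such that the $x_\sigma$ with $\sigma\in J$ are algebraically independent, and enlarge $J$ to a set $I$ of size $r_2$. The numbers $x_\sigma$ and $1-x_\sigma$ for $\sigma\in J$ are multiplicatively independent modulo $(\Qa)^\times$. By Lemma \ref{lem:transitive} and Proposition \ref{prop:rank}, we have $2\min(t,r_2)\le t$. This contradicts $0<t<2r_2$.

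Hence $t=0$. Since $r_2\ge1$, every $\sigma$ lies in some $I$, so the same two results show that $x_\sigma$ and $1-x_\sigma$ lie in $\sqrt\Gamma$. The curve $u+v=1$ in $\Gm^2$ is not a translate of a subtorus. By Theorem \ref{thm:laurent}, the $x_\sigma$ thus lie in a finite set of algebraic numbers that does not depend on $p$. Lemma \ref{lem:finite} now gives $x\in K$.
\end{proof}

\begin{rem}
Let $K$ be totally real. Leopoldt's conjecture, which follows from Hypothesis \ref{hyp:schanuel}, says that the closure of $\Oc_K^\times$ at $p$ is open in the group of local units of norm $\pm1$. So at a single prime, the two norm equations are the only equations imposed on the $d$ numbers $x_\sigma$. For $d\ge3$, our method therefore does not decide the three-point conjecture.
\end{rem}

\section{Thue Equations and Hyperplane Complements}

\subsection{Thue Equations}

\begin{cor}
Assume Hypothesis \ref{hyp:schanuel}. Let $F\in\Oc_k[T_0,T_1]$ be a separable binary form whose zero set in $\PP^1$ satisfies the hypothesis of Theorem \ref{thm:line}, and let $0\ne h\in\Oc_k$. Then the affine curve $X\colon F=h$ is universally VSA. In particular, for every finite $K/k$, the Brauer--Manin obstruction is the only obstruction to solving $F=h$ in $\Oc_K$.
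\end{cor}

\begin{proof}
By Lemma \ref{lem:formal}(ii), we may assume that $F$ splits. Its linear factors embed $X$ in a torus, and $X$ is finite over $U=\PP^1\setminus\{F=0\}$. A curve $C\subseteq X^\tau\times X^{\bar\tau}$ maps onto a curve $C'\subseteq U^\tau\times U^{\bar\tau}$. By Proposition \ref{prop:circle}, we have $\rk(\delta|C)\ge\rk(\delta|C')\ge2$. So Theorem \ref{thm:criterion} applies. The last assertion holds because a $K$-point that is integral at all finite places is an $\Oc_K$-point.
\end{proof}

\subsection{Hyperplane Complements}

We end with examples that do not come from curves. For $e\ge2$, the complement of hyperplanes in general position in $\PP^e$ has abelian geometric fundamental group, so it does not dominate a hyperbolic curve.

\begin{thm}
Assume Hypothesis \ref{hyp:schanuel}. Let $k$ be totally imaginary, let $N\ge6e$, and let $\mathcal H$ be the variety of $N$-tuples of hyperplanes in $\PP^e$. There is a dense open subset $\Omega\subset\prod_{\tau\in\Sigma_k}\mathcal H_{\Qa}$ such that the complement of $H\in\mathcal H(k)$ is universally VSA whenever $(\tau H)_\tau\in\Omega$.
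\end{thm}

Such $H$ exist, because $\Res_{k/\Q}\mathcal H_k$ is a rational variety.

\begin{proof}
Call a curve $L\subset\PP^e\times\PP^e$ a \emph{graph} if it is the graph of an isomorphism between two lines. The graphs form a family of dimension $2(2e-2)+3=4e-1$. For a fixed $L$, it is a proper closed condition on a pair of hyperplanes $(H_i,H_i')$ that $H_i\times H_i'$ meet $L$.

Consider the pairs $(H,H')\in\mathcal H\times\mathcal H$ for which some graph meets $H_i\times H_i'$ for $4e$ values of $i$. By counting dimensions, they lie in a proper closed subset $B$. Enlarge $B$ to a proper closed subset that also contains the pairs in which $H$ or $H'$ is not in general position. Let $\Omega$ be the set of tuples $(H_\tau)_\tau$ such that $(H_\tau,H_{\bar\tau})\notin B$ for every $\tau$. It is open, and it is dense because $\tau\ne\bar\tau$.

By Theorem \ref{thm:criterion}, it remains to show that the complement $Y$ of $H$ is strictly imaginary when $(H,\overline H)\notin B$. Suppose that $C\subseteq Y\times\overline Y$ has $\rk(\delta|C)\le1$. By Lemma \ref{lem:hyperplanes}, after rescaling $\mathbf x'$, there are a set $I$ of $4e$ indices and nonzero constants $c_i$ with
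\[
\ell_i(\mathbf x)=c_i\bar\ell_i(\mathbf x')\qquad(i\in I).
\]
These linear equations define a subspace $W\subset(\Qa)^{e+1}\times(\Qa)^{e+1}$. Both projections are injective on $W$, as $|I|\ge e+1$. If $W$ were a line, both projections of $C$ would be constant. So $W$ contains a plane, and this plane defines a graph $L$. For each $i\in I$, the form $\ell_i$ has a nontrivial zero on the plane, and $\bar\ell_i$ vanishes there too. Thus $L$ meets $H_i\times\overline{H_i}$ for all $i\in I$, which contradicts $(H,\overline H)\notin B$.
\end{proof}

\begin{thebibliography}{BLN+22}

\bibitem[Bac26]{Bac} P. Bacik, \emph{Twisted rational zeros and local-global principles for linear recurrence sequences}, arXiv:2609.16392.

\bibitem[BLN+22]{BLN} Y. Bilu, F. Luca, J. Nieuwveld, J. Ouaknine, D. Purser, and J. Worrell, \emph{Skolem meets Schanuel}, Proceedings of MFCS 2022.

\bibitem[CM09]{CM} F. Calegari and B. Mazur, \emph{Nearly ordinary Galois deformations over arbitrary number fields}, J. Inst. Math. Jussieu 8 (2009).

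\bibitem[Cha38]{Cha} C. Chabauty, \emph{Sur les \'equations diophantiennes li\'ees aux unit\'es d'un corps de nombres alg\'ebriques fini}, Ann. Mat. Pura Appl. 17 (1938).

\bibitem[CS20]{CS} D. Corwin and T. Schlank, \emph{Brauer and etale homotopy obstructions to rational points on open covers}, arXiv:2006.11699.

\bibitem[EV26]{EV} S. Eterovi\'c and F. Vermeulen, \emph{Hensel minimality, $p$-adic exponentiation and Tate uniformization}, arXiv:2602.16433.

\bibitem[HV10]{HV} D. Harari and J. F. Voloch, \emph{The Brauer--Manin obstruction for integral points on curves}, Math. Proc. Cambridge Philos. Soc. 149 (2010).

\bibitem[Jau85]{Jau} J.-F. Jaulent, \emph{Sur l'ind\'ependance $\ell$-adique de nombres alg\'ebriques}, J. Number Theory 20 (1985).

\bibitem[Lau84]{Lau} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984).

\bibitem[LX15]{LX} Q. Liu and F. Xu, \emph{Very strong approximation for certain algebraic varieties}, Math. Ann. 363 (2015).

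\bibitem[Man71]{Man} Yu. I. Manin, \emph{Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, 1971.

\bibitem[OAI26]{OAI} OpenAI, \emph{The $p$-adic Schanuel conjecture}, preprint, December 2026.

\bibitem[Poo10]{Poo} B. Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. 171 (2010).

\bibitem[Poo21]{Poo2} B. Poonen, \emph{The $S$-integral points on the projective line minus three points via finite covers and Skolem's method}, in Arithmetic Geometry, Number Theory, and Computation, Springer, 2021.

\bibitem[Shi26]{Shi} R. Shimizu, \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355.

\bibitem[Sko34]{Sko} T. Skolem, \emph{Ein Verfahren zur Behandlung gewisser exponentialer Gleichungen und diophantischer Gleichungen}, 8e Congr\`es des math\'ematiciens scandinaves, Stockholm, 1934.

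\bibitem[Sko99]{Skb} A. N. Skorobogatov, \emph{Beyond the Manin obstruction}, Invent. Math. 135 (1999).

\bibitem[Sti15]{Sti} J. Stix, \emph{On the birational section conjecture with local conditions}, Invent. Math. 199 (2015).

\bibitem[Sto07]{Sto} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007).

\bibitem[Tri20]{Tri} N. Triantafillou, \emph{Restriction of scalars Chabauty and the $S$-unit equation}, preprint, 2020.

\end{thebibliography}

\end{document}
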